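\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\las}{\lambda^*}
\newcommand{\lad}{\lambda^\dagger}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\intercal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Graphs and signed graphs with smallest eigenvalue\\ greater than $-\sqrt{2+\sqrt5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acharya and Jiang classified the connected graphs with smallest eigenvalue in $(-\las,-2)$, where $\las\approx 2.01980$. We prove that for every $\la<\sqrt{2+\sqrt5}\approx 2.05817$, every connected graph or signed graph with smallest eigenvalue at least $-\la$ is a line graph to which caps from a finite list have been attached. This range of $\la$ is best possible. For $\la\le 2.022$, three explicit caps suffice for all large signed graphs. As a consequence, we solve both problems posed by Acharya and Jiang for graphs and signed graphs on sufficiently many vertices. The proofs use no computer search.
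\end{abstract}

\section{Introduction}

Which graphs have all their adjacency eigenvalues at least $-\la$? For $\la=2$, the answer is the theorem of Cameron, Goethals, Seidel, and Shult~\cite{CGSS}: with finitely many exceptions, the connected ones are the generalized line graphs. Bussemaker and Neumaier~\cite{BN} identified the first graph past $-2$. Jiang and Polyanskii~\cite{JP} then found a threshold at
\[
\las:=\rho^{1/2}+\rho^{-1/2}\approx2.01980,\qquad\text{where }\rho^3=\rho+1.
\]
For $\la<\las$, only finitely many connected graphs have smallest eigenvalue in $(-\la,-2)$, whereas smallest eigenvalues of graphs are dense in $(-\infty,-\las)$. The classification at the threshold is known.

\begin{theorem}[Acharya and Jiang~\cite{AJ}]\label{thm:aj}
The connected graphs with smallest eigenvalue in $(-\las,-2)$ form $794$ infinite families, each obtained by lengthening one path, together with $4752$ further graphs. \qed
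\end{theorem}

Let $\la':=\gamma+1/\gamma\approx2.02124$, where $\gamma$ is the positive root of $x^4+x^3=x^2+2$. In \cite[Section~8]{AJ} it is shown that, for $\la<\la'$, a large connected graph with smallest eigenvalue in $(-\la,-2)$ still has one end shaped like the Dynkin diagram $E_n$. The rest of the graph is left undetermined, and finitely many families no longer suffice. Acharya and Jiang asked for a classification of the connected graphs in the range $(-\la',-\las)$, and of the connected signed graphs in the range $(-\las,-2)$, in particular of the large ones \cite[Problems~9.1 and~9.2]{AJ}. The structure theorems that reach further, such as those of Hoffman~\cite{H}, Woo and Neumaier~\cite{WN}, and Cao, Koolen, Liu, and Yang~\cite{CKLY}, assume large minimum degree.

We give a structure theorem, with no assumption on degrees, that holds up to
\[
\lad:=\sqrt{2+\sqrt5}\approx2.05817.
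\]
This constant is familiar from the much smaller classes of graphs and signed graphs with bounded spectral radius \cite{BrN,CDG,WDHL}.

A \emph{signed graph} $G$ is given by a symmetric $\{0,\pm1\}$-matrix $A_G$ with zero diagonal, and $\la_1(G)$ is its smallest eigenvalue. \emph{Switching} a vertex negates its row and column. We write $\one_x$ and $\one_S$ for indicator vectors. Whenever $\la>2$ is given, we set
\[
\eps=\la-2,\qquad \la=r+q,\qquad r>1,\qquad q=1/r.
\]

\begin{definition}[Signed multigraph and its line graph]
In a \emph{signed multigraph} $H$, each edge $e$ has two ends $x\neq y$ and carries a vector $p_e=\pm\one_x\pm\one_y$, and no two edges carry equal or opposite vectors. Let $B$ be the matrix with columns $p_e$. The \emph{Laplacian} of $H$ is $Q_H:=BB^\T$, and the \emph{line graph} $L(H)$ has adjacency matrix $B^\T B-2I$. We call $H$ \emph{ordinary} if all $p_e$ have the form $\one_x+\one_y$, and \emph{oriented} if all have the form $\one_x-\one_y$. \emph{Resigning} a vertex negates that coordinate in every vector, and $H$ is \emph{balanced} if it can be resigned to be oriented. A \emph{graph with petals} arises from an ordinary $H$ by adding pairs of edges $\one_y\pm\one_x$, each pair with its own new vertex $x$.
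\end{definition}

\begin{definition}[Capped line graph]
A \emph{cap} $F_b$ is a signed graph $F$ with a nonzero vector $b\in\{0,\pm1\}^{V(F)}$, whose support is the set of \emph{roots}. Place any number of caps at the vertices of a signed multigraph $H$, and put $p_v=b(v)\one_x$ for each vertex $v$ of a cap $F_b$ placed at $x$. The vertices of the resulting \emph{capped line graph} are the edges of $H$ and the vertices of the caps. Two vertices of one cap are joined as in that cap, and any other two distinct vertices $u,v$ have adjacency entry $\ip{p_u}{p_v}$. The capped line graph is \emph{ordinary} if $H$ is ordinary and no cap has a negative entry in $A_F$ or $b$.
\end{definition}

In the ordinary case, the roots of a cap at $x$ are simply joined to the edges at $x$ and to the roots of the other caps at $x$. This is a special case of the sums of Hoffman graphs in~\cite{WN}. Generalized line graphs, that is, line graphs of graphs with petals, are obtained when every cap consists of two nonadjacent roots. Our main result says that finitely many more caps are enough.

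\begin{theorem}[Structure theorem]\label{thm:main}
For every $\la>2$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\la<\sqrt{2+\sqrt5}$.
\item There exists $N$ such that every connected signed graph $G$ with $\la_1(G)\ge-\la$ is a capped line graph whose caps have at most $N$ vertices.
\item There exists $N$ such that every connected graph $G$ with $\la_1(G)\ge-\la$ is an ordinary capped line graph whose caps have at most $N$ vertices.
\end{enumerate}
\end{theorem}

Exceptional graphs are covered because any signed graph can be viewed as a single cap. For the converse, when $A_F+\la I$ is positive definite, define the \emph{weight} of $F_b$ as $b^\T(A_F+\la I)^{-1}b$.

\begin{proposition}\label{prop:criterion}
Let $G$ be a capped line graph of $H$ with caps at $x_1,\dots,x_k$, and let $\la>2$. Then $\la_1(G)>-\la$ if and only if every cap has smallest eigenvalue greater than $-\la$ and the matrix
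\[
\Big(\eps\,(Q_H+\eps I)^{-1}_{x_i,x_j}\Big)_{i,j=1}^k-\operatorname{diag}\big(1-1/\beta_1,\dots,1-1/\beta_k\big)
\]
is positive definite, where $\beta_1,\dots,\beta_k$ are the weights of the caps.
\end{proposition}

We prove this in Section~\ref{sec:linear}, where we also show that the caps occurring in arbitrarily large graphs are exactly those of weight at most $r$. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:trees} and~\ref{sec:structure}. The idea is to take a largest line graph of a tree inside $G$ and to record each remaining vertex as a function on that tree. A rearrangement inequality then confines every deviation from a line graph to a bounded region behind a cut vertex.

\begin{figure}
\centering
\begin{tikzpicture}[thick, scale=0.8, rt/.style={circle,draw,fill=black,inner sep=1.8pt}, nr/.style={circle,draw,fill=white,inner sep=1.8pt}]
\node[rt] at (0,0){}; \draw (1,0) node[rt]{} -- (2,0) node[nr]{}; \node at (1,-0.7){$C_1$};
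\node[rt] at (5,0){}; \draw (6,0) node[rt]{} -- (7,0) node[rt]{}; \node at (6,-0.7){$C_2$};
\node[rt] at (10,0){}; \draw[dashed] (11,0) -- (11.5,0.87);
\draw (11,0) node[rt]{} -- (12,0) node[rt]{} -- (11.5,0.87) node[nr]{}; \node at (11,-0.7){$C_3$};
\end{tikzpicture}
\caption{Three caps. Roots are black and have $b=1$. The dashed edge is negative.}\label{fig:caps}
\end{figure}

In Section~\ref{sec:three}, we determine the caps in a range that contains $\la'$.

\begin{theorem}\label{thm:three}
Every sufficiently large connected signed graph $G$ with $\la_1(G)\ge-2.022$ is, up to switching, a capped line graph of a connected signed multigraph $H$ whose caps, if any, are copies of $C_1,C_2,C_3$ in Figure~\ref{fig:caps} placed at distinct leaves of $H$.
\end{theorem}

To answer the two problems, let $\HH(\la)$ consist of the pairs $(H,x)$, where $H$ is a connected oriented graph, $x$ is a vertex that is not a leaf, and
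\[
(Q_H+\eps I)^{-1}_{x,x}>1/(r-1).
\]
Write $(H,x,\ell,C)$ for the capped line graph obtained by growing a path of length $\ell$ from $x$ and placing the cap $C$ at its far end. For $\la\in\{\las,\la'\}$, we shall see that $\HH(\la)$ is \emph{finite}: the inequality holds whenever $H$ has at most $7$ vertices, and fails whenever $H$ has more than $10$.

\begin{theorem}\label{thm:signed}
A sufficiently large connected signed graph has smallest eigenvalue in $(-\las,-2)$ if and only if it is switching equivalent to $(H,x,\ell,C_1)$ for some $(H,x)\in\HH(\las)$ and some $\ell$.
\end{theorem}

\begin{theorem}\label{thm:prime}
Let $\la=\la'$. A sufficiently large connected signed graph $G$ has smallest eigenvalue in $(-\la',-2)$ if and only if it is switching equivalent to one of the following.
\begin{enumerate}[label=(\alph*)]
\item $(H,x,\ell,C_2)$ or $(H,x,\ell,C_3)$, where $(H,x)\in\HH(\la')$.
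\item The capped line graph of a connected signed multigraph $H$ with one copy of $C_1$ at each vertex of a nonempty set $X$ of leaves, where the principal submatrix of $(Q_H+\eps I)^{-1}$ on $X$ has all eigenvalues greater than $(1-1/\beta)/\eps\approx6.137$, and $\beta=1/\la+\la/(\la^2-1)$.
\end{enumerate}
When $G$ is unsigned, $H$ is bipartite and the cap is $C_2$ in (a), and $H$ can be taken to be a graph with petals in (b).
\end{theorem}

Removing the graphs of Theorem~\ref{thm:signed} from those of Theorem~\ref{thm:prime} leaves exactly the large ones in $(-\la',-\las)$, since $-\las$ is not totally real and so is never an eigenvalue. Both theorems are proved in Section~\ref{sec:classification}. Unlike \cite{AJ}, we do not enumerate the finitely many small exceptions. Section~\ref{sec:remarks} lists what remains open.

\section{The linear-algebraic lemmas}\label{sec:linear}

Fix $\la>2$. For a signed multigraph $H$ with matrix $B$, and for $p\in\R^{V(H)}$, define the quadratic form
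\begin{equation}\label{eq:phi}
\Phi_H(p):=\min_{f\in\R^{V(H)}}\Big(\|p-f\|^2+\frac1\eps\sum_{e\in E(H)}\ip{p_e}{f}^2\Big).
\end{equation}
The minimum is attained at $f=\eps(Q_H+\eps I)^{-1}p$, which gives
\begin{equation}\label{eq:phi2}
\Phi_H(p)=\|p\|^2-\eps\,p^\T(Q_H+\eps I)^{-1}p=(B^\T p)^\T(B^\T B+\eps I)^{-1}B^\T p.
\end{equation}
Given vectors $p_v$ and coefficients $c_v$, we write $p_c=\sum_v c_vp_v$.

\begin{lemma}\label{lem:schur}
Let $M$ be a symmetric matrix indexed by $E(H)\sqcup Y$, and let $p_v\in\R^{V(H)}$ for $v\in Y$. Suppose that $M_{ev}=\ip{p_e}{p_v}$ for all $e\in E(H)$ and $v\in E(H)\sqcup Y$. Then $M+\eps I$ is positive semidefinite if and only if $c^\T(M+\eps I)c\ge\Phi_H(p_c)$ for every $c$ supported on $Y$.
\end{lemma}

\begin{proof}
Take the Schur complement of the positive definite block $B^\T B+\eps I$, and use \eqref{eq:phi2}.
\end{proof}

Let $P_n$ be the oriented path with edges $\one_k-\one_{k+1}$ for $1\le k<n$. Here $B^\T B+\eps I$ is tridiagonal, and its inverse has the positive entries
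\begin{equation}\label{eq:green}
\frac{q^{j-i}(1-q^{2i})(1-q^{2(n-j)})}{(r-q)(1-q^{2n})}\qquad(1\le i\le j<n).
\end{equation}
Let $\phi_n(k)=\Phi_{P_n}(\one_{\{1,\dots,k\}})$ be the $k$-th diagonal entry. It satisfies $\phi_n(k)=\phi_n(n-k)$, it increases with $k$ for $k\le n/2$, and it increases with $n$ to the limit
\[
\phi(k):=\frac{1-q^{2k}}{r-q}=q+q^3+\dots+q^{2k-1}.
\]
For fixed $n$ and $k$, it tends to $k(n-k)/n$ as $\eps\to0$.

The next lemma is the standard decreasing rearrangement argument, applied to \eqref{eq:phi}.

\begin{lemma}\label{lem:rearr}
Let $H$ be a connected signed multigraph on $n$ vertices.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is oriented and $p^*_1\ge\dots\ge p^*_n$ are the entries of $p$, then $\Phi_H(p)\ge\sum_{k}(p^*_k-p^*_{k+1})^2\phi_n(k)$.
\item If $p$ has entries in $\{0,\pm1\}$, of which exactly $k$ are nonzero, $0<k<n$, then $\Phi_H(p)\ge\phi_n(k)$.
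\end{enumerate}
\end{lemma}

\begin{proof}
Given $f$, list the vertices in decreasing order of $f$, and let $d_k=f^*_k-f^*_{k+1}\ge0$. An edge $xy$ \emph{crosses gap $k$} if exactly one of its ends is among the first $k$ vertices. Then $(f_x-f_y)^2$ is at least the sum of $d_k^2$ over the gaps that $xy$ crosses. Every gap is crossed, as $H$ is connected, so $\sum_{xy}(f_x-f_y)^2\ge\sum_kd_k^2$. Moreover $\|p-f\|\ge\|p^*-f^*\|$. Hence $\Phi_H(p)\ge\Phi_{P_n}(p^*)$, and (a) follows from \eqref{eq:phi2} by discarding the off-diagonal entries in \eqref{eq:green}.

For (b), replace $p$ and $f$ by their entrywise absolute values. This does not increase $\|p-f\|$, and $|\ip{p_e}{f}|\ge\big||f_x|-|f_y|\big|$ for an edge $e$ with ends $x,y$. Now argue as before.
\end{proof}

Part (b) below is a variant of the dichotomy between long paths and large cliques in \cite{AJ,JP}.

\begin{lemma}\label{lem:test}
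Let $G$ be a signed graph.
\begin{enumerate}[label=(\alph*)]
\item Every induced path $w_0\dots w_\ell$ supports a vector $c$ with $c_{w_0}=1$, $|c_{w_i}|=q^i$, and $c^\T(A_G+\la I)c=r+q^{2\ell+1}$.
\item Let $\eta>0$. If $G$ is connected and large enough in terms of $\la$ and $\eta$, then for every vertex $u$ there is a vector $c$ with $c_u=1$ and $c^\T(A_G+\la I)c<r+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose the signs so that every edge contributes negatively. The value is then $\la\sum_{i=0}^{\ell}q^{2i}-2\sum_{i=0}^{\ell-1}q^{2i+1}=r+q^{2\ell+1}$.

For (b), fix an integer $k\ge(\la-1)/(1-q)$. If some vertex is far from $u$, apply (a) to a shortest path. Otherwise, as $G$ is large, some vertex $w$ at some distance $\ell$ from $u$ has $k$ neighbors at distance $\ell+1$. Take $c$ from (a) on a shortest path from $u$ to $w$, and put $c_z=-(A_G)_{wz}c_w/k$ for each of these neighbors $z$. The value is at most $r+q^{2\ell}\big(q-2+(\la+k-1)/k\big)\le r$.
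\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The condition on the caps is necessary by interlacing, so assume it. Let $c$ have restriction $c_0$ to $E(H)$ and $c_i$ to the $i$-th cap, which has adjacency matrix $A_i$ and vector $b_i$. With $t_i=b_i^\T c_i$ and $\tau=\sum_it_i\one_{x_i}$, we have
\[
c^\T(A_G+\la I)c=\eps\|c_0\|^2+\|Bc_0+\tau\|^2+\sum_{i=1}^k\big(c_i^\T(A_i+\la I)c_i-t_i^2\big).
\]
This form is positive definite on the subspace $t=0$. For fixed $t$, its minimum is $\eps\,\tau^\T(Q_H+\eps I)^{-1}\tau+\sum_i(1/\beta_i-1)t_i^2$, which is the form of the stated matrix.
\end{proof}

\begin{lemma}\label{lem:occur}
A cap of weight $\beta$ occurs in arbitrarily large connected capped line graphs $G$ with $\la_1(G)>-\la$ if and only if $\beta\le r$.
\end{lemma}

\begin{proof}
If $\beta\le r$, place the cap at an end $x$ of $P_n$. By \eqref{eq:phi2}, $\eps(Q_{P_n}+\eps I)^{-1}_{x,x}=1-\phi_n(1)>1-q\ge1-1/\beta$, so Proposition~\ref{prop:criterion} applies. Conversely, replace the cap $F_b$ in a large $G$ by a single root $u$, and take $c$ from Lemma~\ref{lem:test}(b). Now put back $F$, carrying a vector $z$ with $b^\T z=1$ and $z^\T(A_F+\la I)z=1/\beta$. This changes the value of the form by $1/\beta-\la$. Thus $r+\eta+1/\beta-\la>0$ for every $\eta>0$, that is, $1/\beta\ge q$.
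\end{proof}

\section{Trees and potentials}\label{sec:trees}

Assume now that $2<\la<\lad$, or equivalently $q^2+q^4>1$. Each of the inequalities $q+q^3>r$ and $1/(r-q)>\la$ is equivalent to this one. We can therefore fix integers $K\ge3$ and $m\ge2K$ such that
\begin{equation}\label{eq:constants}
\phi_m(2)>r,\qquad\phi_m(1)+\phi_m(2)>\la,\qquad4\phi_m(1)>\la,\qquad\phi_m(K)>\la.
\end{equation}
These inequalities persist when $m$ is increased. The words \emph{bounded} and \emph{large} refer to constants that depend only on $\la$.

Let $G$ be a large connected signed graph with $\la_1(G)\ge-\la$, and put $A=A_G$ and $M=A+2I$. A \emph{tree in $G$} is an oriented tree $T$ together with an identification of $L(T)$ with an induced subgraph of $G$. Switching a vertex of $G$ merely reverses an edge of $T$.

There is a large tree in $G$. Indeed, $G$ has a long induced path or a vertex of large degree. An induced path is the line graph of a suitably oriented path. In the second case, switch so that the edges at that vertex are positive. Its neighborhood contains neither five independent vertices nor four vertices pairwise joined by negative edges, since these would give $\la_1(G)\le-\sqrt5$. By Ramsey's theorem it contains a large positive clique, which is the line graph of a star.

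Fix a tree $T$ in $G$ with the maximum number $n$ of vertices. For each vertex $v$ of $G$, there is an integer vector $p_v$ on $V(T)$, unique up to an additive constant, such that
\[
\ip{p_v}{p_e}=M_{ve}\qquad\text{for all }e\in E(T).
\]
We call it the \emph{potential} of $v$. For an edge of $T$, we take the vector that it already carries.

\begin{lemma}\label{lem:potential}
The additive constant can be chosen so that $p_v$ is $0$, or $\one_x-\one_y$, or $\pm\one_S$ with $2\le|S|<K$.
\end{lemma}

\begin{proof}
For $v\notin E(T)$, Lemmas~\ref{lem:schur} and~\ref{lem:rearr}(a) give $\sum_k(p^*_k-p^*_{k+1})^2\phi_n(k)\le\la$, where $p=p_v$. By \eqref{eq:constants}, every jump of $p^*$ has height $1$ and a position $k$ with $\min(k,n-k)<K$. Moreover, if there is more than one jump, then the positions are $1$ and $n-1$. It remains to exclude $p_v=\pm\one_x$. In that case we could enlarge $T$ by a new vertex $y$ and the edge $v$ carrying $\pm(\one_x-\one_y)$.
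\end{proof}

We use this normalization from now on. Let $S_v$ be the support of $p_v$, and put
\[
\delta_{uv}:=M_{uv}-\ip{p_u}{p_v}.
\]
Call $u$ \emph{regular} if $\delta_{uv}=0$ for every $v$, including $v=u$, and \emph{irregular} otherwise. Call $u$ \emph{hidden} if $p_u=0$. Hidden vertices are irregular, and edges of $T$ are regular. The regular vertices, with their potentials, are the edges of a connected signed multigraph $H\supseteq T$ on $V(T)$. By Lemma~\ref{lem:schur},
\begin{equation}\label{eq:master}
c^\T(A+\la I)c\ge\Phi_H(p_c)\qquad\text{for every $c$ supported on irregular vertices.}
\end{equation}
By Lemma~\ref{lem:rearr}(b), every vertex $u$ that is not hidden satisfies $\Phi_H(p_u)\ge\phi_m(2)>r$.

\begin{lemma}\label{lem:bounded}
The number of vertices with a given nonzero potential is bounded. If $u$ is irregular and not hidden, then the number of hidden vertices that can be reached from $u$ through hidden vertices is bounded.
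\end{lemma}

\begin{proof}
Regular vertices have distinct potentials. If $k$ irregular vertices share a nonzero potential, then \eqref{eq:master} for their indicator vector gives $k(\la+k-1)>k^2r$, so $k<(\la-1)/(r-1)$. If many hidden vertices can be reached from $u$, apply Lemma~\ref{lem:test}(b) with $\eta=\phi_m(2)-r$ to the subgraph that they induce together with $u$. The resulting vector has $p_c=p_u$ and violates \eqref{eq:master}.
\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}

We keep the notation of Section~\ref{sec:trees}. The first step shows that an irregular vertex cannot see two independent large parts of $H$.

\begin{definition}[Splitting]
A \emph{splitting} of $W\subseteq V(H)$ is a pair of vertex-disjoint signed trees $T_1,T_2$, each on at least $m$ vertices, which together cover $W$ and satisfy
\[
\Phi_H(p)\ge\Phi_{T_1}(p)+\Phi_{T_2}(p)\qquad\text{for every $p$ supported on $W$.}
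\]
The trees may use vertices outside $H$. On the right, $p$ is extended by zero and restricted to each tree.
\end{definition}

\begin{lemma}\label{lem:split}
Let $u,v$ be irregular vertices, possibly equal, and let $T_1,T_2$ be a splitting of a set containing $S_u\cup S_v$. If $S_u$ meets both trees, then $\delta_{uv}=0$.
\end{lemma}

\begin{proof}
If $|S_u|\ge3$, then \eqref{eq:master} and Lemma~\ref{lem:rearr}(b) give $\la\ge\phi_m(1)+\phi_m(2)$, contrary to \eqref{eq:constants}. So $|S_u|=2$ and $\delta_{uu}=0$, and we may assume $v\neq u$.

Let $\tilde M$ be indexed by $E(T_1)\cup E(T_2)\cup\{u,v\}$, agree with $M$ on $\{u,v\}$, and have the inner products of the vectors as its other entries. By \eqref{eq:master} and Lemma~\ref{lem:schur}, $\tilde M+\eps I$ is positive semidefinite. Joining $T_1$ and $T_2$ by the edge $u$ gives a signed tree $T'$, say on $n'$ vertices. Resign it, along with $p_v$, so that it is oriented. For one choice of sign, the vector
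\[
p'=p_v\pm\delta_{uv}\one_{V(T_2)}
\]
satisfies $\ip{p'}{p_e}=\tilde M_{ve}$ for every edge $e$ of $T'$. Hence $\Phi_{T'}(p')\le\la$ by Lemma~\ref{lem:schur}. Since $|S_v|<K\le m/2$, the integer vector $p'$ equals $0$ at $K$ or more vertices of $T_1$, and equals $\pm\delta_{uv}$ at $K$ or more vertices of $T_2$. If $\delta_{uv}\neq0$, its rearrangement has a jump at a position in $[K,n'-K]$. Lemma~\ref{lem:rearr}(a) then gives $\Phi_{T'}(p')\ge\phi_m(K)>\la$, a contradiction.
\end{proof}

Next we find splittings. The first case of the proof resembles the two-part case of the theorem of Gy\H{o}ri~\cite{G} and Lov\'asz~\cite{L}.

\begin{lemma}\label{lem:territory}
There are a set $V_0\subseteq V(H)$ and a partition of $V(H)$ into \emph{territories} of bounded size, each assigned an \emph{anchor} in $V_0$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If the territory $Z$ has anchor $x$, then $Z\cap V_0\subseteq\{x\}$, and every edge of $H$ with an end in $Z\setminus\{x\}$ has both ends in $Z\cup\{x\}$.
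\item If $s,t$ are in different territories, then every set $W\supseteq\{s,t\}$ of size at most $2K$ has a splitting with $s$ and $t$ in different trees.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\lceil(1+\eps)/(1-q)\rceil$. We may assume $n\ge2m(j+2)$. A \emph{twig at $x$} is a component of $H-x$ with fewer than $2m$ vertices. Let $V_0$ be the set of vertices in no twig.

Consider twigs $D$ at $x$ and $D'$ at $x'\neq x$. If $x'\notin D$, then the connected set $D\cup\{x\}$ is contained in $D'$ or disjoint from it. We cannot have both $x'\in D$ and $x\in D'$, since then the connected graph $H-D$ would lie in $D'$, forcing $n<4m$. It follows that a maximal twig is based at a vertex of $V_0$, and that distinct twigs based in $V_0$ are disjoint. So every $s\notin V_0$ lies in exactly one twig based in $V_0$. Call its base $\pi(s)$, and put $\pi(x)=x$ for $x\in V_0$. It also follows that $\pi$ is constant on $D\cup\{y\}$ for every twig $D$ at any vertex $y$.

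If there are at most $2K+j$ twigs at $x\in V_0$, let $\pi^{-1}(x)$ be one territory. Otherwise, let $\{x\}$ and each twig at $x$ be a territory. In both cases the anchor is $x$, and (a) holds. We prove (b) in two cases.

\paragraph{Case 1:} $\pi(s)\neq\pi(t)$. Partition $V(H)$ into connected sets $U\ni s$ and $U'\ni t$ so that the smaller set is as large as possible. If both have at least $m$ vertices, their spanning trees form a splitting, because deleting edges only decreases \eqref{eq:phi}. So assume by symmetry that $|U|<m$.

For $y\in U'$ with a neighbor in $U$, let $D_y$ be the component of $H[U']-y$ containing $t$, with $D_y=\varnothing$ if $y=t$. The complement of $D_y$ is connected and larger than $U$, so $|D_y|\le|U|$ by the choice of the partition. Choose $y$ with $|D_y|$ maximum. Every other neighbor $y'\in U'$ of $U$ lies in $D_y$, for otherwise $D_{y'}\supseteq D_y\cup\{y\}$. Thus $y$ is the only outside neighbor of $U\cup D_y$, and this set is a union of twigs at $y$. Therefore $\pi(s)=\pi(y)=\pi(t)$, a contradiction.

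\paragraph{Case 2:} $\pi(s)=\pi(t)=x$. There are more than $2K+j$ twigs at $x$, and one of them, $D$, contains $t$ but not $s$, say. Choose $j$ twigs at $x$ that avoid $W$. Let $T_1$ be a spanning tree of the graph left after deleting $D$ and these $j$ twigs. To form $T_2$, take a spanning tree of $D$ and one edge from $D$ to $x$, move the end $x$ of that edge to a new vertex $x_0$, and add a new oriented path $x_0x_1\dots x_m$.

Let $p$ be supported on $W$, and extend any $f\in\R^{V(H)}$ by $f_{x_i}=q^if_x$. Since $(1-q)^2=q\eps$, the new vertices and the new path contribute at most
\[
f_x^2\sum_{i\ge0}q^{2i}(1+q)=\frac{f_x^2}{1-q}
\]
to \eqref{eq:phi}. Each of the $j$ discarded twigs contains a neighbor $y$ of $x$, and so contributed at least $f_y^2+(|f_x|-|f_y|)^2/\eps\ge f_x^2/(1+\eps)$. By the choice of $j$, the trees form a splitting.
\end{proof}

A \emph{cluster} is a component of the graph on the irregular vertices in which distinct $u,v$ are adjacent when $\delta_{uv}\neq0$. If $u$ is hidden, then $\delta_{uv}=A_{uv}$ for all $v\neq u$. As $G$ is connected, every cluster contains a vertex that is not hidden.

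\begin{lemma}\label{lem:cluster}
The supports of the vertices of a cluster all lie in one territory.
\end{lemma}

\begin{proof}
Let $u$ be irregular, and choose $v$ with $\delta_{uv}\neq0$. If $S_u$ met two territories, Lemma~\ref{lem:territory}(b) for $W=S_u\cup S_v$ would contradict Lemma~\ref{lem:split}. So each support lies in one territory.

If the lemma fails, then there is a path $u=w_0,\dots,w_\ell=v$ in the cluster whose interior vertices are hidden and whose ends have nonempty supports in different territories. On these vertices $\delta$ agrees with $A$ off the diagonal, so a shortest such path is an induced path in $G$. Take a splitting of $S_u\cup S_v$ in which $T_1$ meets $S_u$ and $T_2$ meets $S_v$. Lemma~\ref{lem:split}, applied to $u,w_1$ and to $v,w_{\ell-1}$, shows that $S_u\subseteq V(T_1)$ and $S_v\subseteq V(T_2)$. The vector $c$ in Lemma~\ref{lem:test}(a) has $p_c=p_u\pm q^\ell p_v$. Now \eqref{eq:master} gives
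\[
r+q^{2\ell+1}\ge\Phi_{T_1}(p_u)+q^{2\ell}\Phi_{T_2}(p_v)>r+rq^{2\ell},
\]
which is false.
\end{proof}

To pass to unsigned graphs, we use a standard argument from the theory of generalized line graphs.

\begin{lemma}\label{lem:unsigned}
Suppose that a connected unsigned graph is a capped line graph of $H$, and is not a single cap. Then $H$ can be resigned, along with the vectors of the caps, to a graph with petals in which all caps have nonnegative vectors and no cap is at the tip of a petal.
\end{lemma}

\begin{proof}
Suppose that both signs occur in the coordinate $x$. By connectedness, no cap is the only user of $x$. So there are $u,v$, not in a common cap, with $p_u(x)=1$ and $p_v(x)=-1$. Since $\ip{p_u}{p_v}\ge0$, they are parallel edges that agree at their other end $y$. A third vector using $x$ would have negative inner product with $p_u$ or $p_v$, unless it equaled the other one. Hence only $u$ and $v$ use $x$. The same argument shows that only one sign occurs in the coordinate $y$. So $u,v$ form a petal with tip $x$. Resign the coordinates other than the tips so that they become nonnegative.
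\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). A signed graph of bounded order is a single cap, so let $G$ be large. To each territory $Z$, with anchor $x$, assign the edges of $H$ with an end in $Z\setminus\{x\}$ and the clusters supported in $Z$. By Lemmas~\ref{lem:territory}(a) and~\ref{lem:bounded}, these form a vertex set $F_Z$ of bounded size. By Lemma~\ref{lem:cluster}, the sets $F_Z$ and the edges of $H[V_0]$ partition $V(G)$.

If $u\neq v$ do not lie in a common $F_Z$, then $\delta_{uv}=0$, so $A_{uv}=\ip{p_u}{p_v}$. A coordinate outside $V_0$ is used within only one set $F_Z$, so this identity survives when all potentials are restricted to $V_0$. The restriction of $p_v$ for $v\in F_Z$ is $p_v(x)\one_x$. Thus $G$ is a capped line graph of $H[V_0]$ whose caps are the nonempty sets $F_Z$, each of which has a root because $G$ is connected. This proves (ii). Lemma~\ref{lem:unsigned} then gives (iii), once each petal is replaced by a cap of two nonadjacent roots.

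It remains to refute (ii) and (iii) for $\la=\lad$, and hence for all larger $\la$. Let $Y$ be the path $w_{-k}\dots w_k$ with a leaf $z$ attached to $w_0$. At $\la=\lad$ we have $\phi_{2k+2}(k+1)<1/(r-q)=\la$, so $\la_1(Y)\ge-\lad$ by Lemma~\ref{lem:schur}. Suppose that $Y$ is a capped line graph with caps of order at most $N$, and that $k\ge N+5$.

Let a cap at $x$ contain $w_i$ with $|i|\le5$, and let $w_a\dots w_b$ be the maximal subpath through $w_i$ in that cap. The vectors of $w_a$ and $w_{b+1}$ both use $x$, so these vertices are adjacent and $a=b=i$. Now suppose that $|i|\le4$. The vectors of $w_{i-1}$ and $w_{i+1}$ both use $x$, but these vertices are not adjacent. So they are parallel edges or lie in a common cap, and in both cases their vectors agree modulo $2$. By what we just proved, $w_{i+2}$ does not share a cap with $w_{i+1}$. Hence $w_{i+2}$ is adjacent to $w_{i-1}$, which is false.

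Therefore $w_{-4},\dots,w_4$ are edges of the multigraph. Since $\|p_z\|^2\le2$, the subgraph on these vertices and $z$ has smallest eigenvalue at least $-2$. Lemma~\ref{lem:schur} then gives $\phi_{10}(5)\le2+\eps$ for every $\eps>0$. But $\phi_{10}(5)\to5/2$ as $\eps\to0$.
\end{proof}

\section{Determination of the caps}\label{sec:three}

In this section $r=29/25$, so that $\la=2.02206\ldots$ and
\[
\phi(1)=0.8620\ldots,\qquad\phi(2)=1.5027\ldots,\qquad\phi(3)=1.9788\ldots,\qquad\phi(4)=2.3326\ldots.
\]
We may take $K=4$ in Section~\ref{sec:trees}. We need a stability version of Lemma~\ref{lem:rearr}.

\begin{lemma}\label{lem:stability}
Let $H$ be a connected signed multigraph on sufficiently many vertices, and suppose that at least two edges leave the set $S$. Then $\Phi_H(\one_S)>\la-1/\la$ if $|S|=2$, and $\Phi_H(\one_S)>\la$ if $|S|=3$.
\end{lemma}

\begin{proof}
Let $k=|S|$. As in Lemma~\ref{lem:rearr}, replace $f$ by its absolute value and sort the $n$ vertices.

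If the first $k$ vertices form $S$, then gap $k$ is crossed twice. We may therefore compare with $P_n$ after doubling the term of its $k$-th edge in \eqref{eq:phi}. In \eqref{eq:phi2}, this lowers the $k$-th diagonal entry of $B^\T B+\eps I$ by $\eps/2$. The resulting lower bound is $(1/\phi_n(k)-\eps/2)^{-1}$.

Otherwise $\|\one_S-f\|\ge\|\one_{S'}-f^*\|$, where $S'=\{1,\dots,k-1,k+1\}$. The lower bound is then $\Phi_{P_n}(\one_{S'})$, which by \eqref{eq:green} tends to
\begin{equation}\label{eq:second}
\frac{3-4q+2q^2-q^{2k-2}(1-q+q^2)^2}{r-q}.
\end{equation}
The limits of the two bounds as $n\to\infty$ exceed the required values:
\[
\begin{array}{c|ccc}
k&(1/\phi(k)-\eps/2)^{-1}&\eqref{eq:second}&\text{required}\\\hline
2&1.5280\ldots&1.5477\ldots&1.5275\ldots\\
3&2.0230\ldots&2.0450\ldots&2.0220\ldots
\end{array}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
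Use the notation of Section~\ref{sec:trees}, and write $\Phi=\Phi_T$. Each vertex $v$ outside $E(T)$ is hidden, a \emph{pair} ($|S_v|=2$), or a \emph{triple} ($|S_v|=3$). Call a pair or triple \emph{pendant} if $p_v=\pm\one_{S_v}$ and exactly one edge of $T$ leaves $S_v$. All triples are pendant, by Lemmas~\ref{lem:schur} and~\ref{lem:stability}.

We claim that $\delta_{uv}=0$ for distinct $u,v\notin E(T)$ that are not both hidden. The form $\Psi(p)=\|p\|^2-\Phi(p)$ is positive semidefinite by \eqref{eq:phi2}, and so is the form $c^\T(A+\la I)c-\Phi(p_c)$ on $\{u,v\}$. The off-diagonal entry of the latter is $\delta_{uv}+\Psi(p_u,p_v)$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
|\delta_{uv}|\le\sqrt{\Psi(p_u)\Psi(p_v)}+\sqrt{(\la-\Phi(p_u))(\la-\Phi(p_v))}.
\end{equation}
For large $n$, Lemmas~\ref{lem:rearr} and~\ref{lem:stability} give the following values and strict upper bounds. For a potential $\one_x-\one_y$, we use $\Phi\ge2\phi_n(1)>1.72$.
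\[
\begin{array}{c|cccc}
&\text{hidden}&\text{pendant pair}&\text{other pair}&\text{triple}\\\hline
\Psi&0&<0.498&<0.473&<1.022\\
\la-\Phi&\la&<0.521&<1/\la<0.495&<0.045
\end{array}
\]
The right side of \eqref{eq:cs} is less than $1$, so the integer $\delta_{uv}$ vanishes, except possibly in three cases: two triples, two pendant pairs, or a pendant pair and a hidden vertex.

In the first two cases, $S_u$ and $S_v$ are equal or disjoint, being sides of the same size of edges in a large tree. If they are disjoint and $\delta_{uv}\neq0$, then $A_{uv}=\pm1$. Lemma~\ref{lem:schur} for $c=\one_u\mp\one_v$ gives $2\la-2\ge\phi_n(4)$, which is false. If they are equal, switch so that $p_u=p_v=\one_{S_u}$. Then $2\la+2A_{uv}\ge4\Phi(p_u)$. This is impossible for triples, and it forces $A_{uv}=1$ for pairs.

We are left with a pendant pair $u$, say $p_u=\one_s+\one_t$ with $s$ a leaf of $T$ adjacent to $t$, and a vertex $v$ such that either $p_v=p_u$ and $A_{uv}=1$, or $p_v=0$ and $A_{uv}=\pm1$. Replace the edge $st$ of $T$ by $u$, now carrying $\one_t-\one_s$. No other edge of $T$ uses $s$, so this is another maximum tree in $G$. With respect to it, the potential of $v$ is $\one_t$ or $\mp\one_s$. The tree can then be enlarged as in Lemma~\ref{lem:potential}. This contradiction proves the claim.

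By the claim and connectedness, there are no hidden vertices. All pairs are regular, and the triples have pairwise disjoint supports. Let $v$ be a triple, switched so that $p_v=\one_S$. By \eqref{eq:master} and Lemma~\ref{lem:stability}, exactly one edge of $H$ leaves $S$, say at $x\in S$. An edge $e$ inside $S$ has $|\ip{p_e}{\one_S}|\le1$, so $H[S]$ is oriented. It is thus a path with end $x$, a path with center $x$, or a triangle. Up to switching, $v$ and the edges of $H[S]$ form the cap $C_1$, $C_2$, or $C_3$ at $x$. Deleting $S\setminus\{x\}$ from $H$ for every triple gives the required multigraph.
\end{proof}

\begin{remark}
The constant $2.022$ cannot be replaced by $2.024$. Join a new vertex to the second, third, and fourth vertices of a long path. After switching, its potential is $\one_{\{1,2,4\}}$. For $k=3$ and $\la=2.024$, the value of \eqref{eq:second} is less than $2.02$, so the smallest eigenvalue is at least $-2.024$. It is less than $-2$ by Lemmas~\ref{lem:schur} and~\ref{lem:rearr}(b) with $\eps\to0$. Yet no vertex deletion leaves three components, as it would if one of the three caps sat at a leaf.
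\end{remark}

\section{Classification of the large signed graphs}\label{sec:classification}

The weight of $C_1$ is $1/\la+\la/(\la^2-1)$. The caps $C_2$ and $C_3$ both have the larger weight $1/\la+2/(\la+1)$. Substituting $\la=r+1/r$, we see that the first weight equals $r$ when $r^6=r^2+1$, that is, at $\la=\las$. The second equals $r$ when $r^4+r^3=r^2+2$, that is, at $\la=\la'$.

For a connected signed multigraph $H$ with a vertex $x$, put
\[
\alpha(H,x):=\frac1{(Q_H+\eps I)^{-1}_{x,x}}=\min\Big\{\eps\|f\|^2+\sum_e\ip{p_e}{f}^2\colon f_x=1\Big\}.
\]
By Proposition~\ref{prop:criterion}, a single cap of weight $r$ at $x$ gives smallest eigenvalue greater than $-\la$ if and only if $\alpha(H,x)<\eps/(1-q)=r-1$. Part (a) of the next lemma is a form of \cite[Lemma~1.6]{AJ}.

\begin{lemma}\label{lem:alpha}
Let $\la\in\{\las,\la'\}$, and let $H$ be connected on $n$ vertices.
\begin{enumerate}[label=(\alph*)]
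\item If $x$ is a leaf with neighbor $x'$, then $\alpha(H,x)<r-1$ if and only if $\alpha(H-x,x')<r-1$.
\item If $H$ is not balanced, then $\alpha(H,x)>r-1$.
\item Let $H$ be oriented, and let $x$ not be a leaf. Then $\alpha(H,x)<r-1$ if $n\le7$, and $\alpha(H,x)>r-1$ if $n\ge11$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), minimizing over $f_{x'}$ last gives $\alpha(H,x)=\theta(\alpha(H-x,x'))$, where $\theta(a)=\eps+a/(1+a)$. The function $\theta$ is increasing and fixes $r-1$.

For (b), let $f$ be the minimizer. Some edge $e$, with ends $y,z$, has $|\ip{p_e}{f}|=|f_y|+|f_z|$, since otherwise resigning the vertices with $f<0$ would orient $H$. Let $y$ be an end nearest to $x$. Keep only the terms of a shortest path from $x$ to $y$, together with $\ip{p_e}{f}^2\ge f_y^2$. This bounds $\alpha(H,x)$ below by an iterate of $\theta$ at $1+\eps$, and $1+\eps>r-1$.

For (c), the constant function gives $\alpha(H,x)\le n\eps$, and $7\eps<r-1$ for both values of $\la$. Now let $n\ge11$. By truncation, the minimizer satisfies $f\le f_x$. List the vertices as $x=x_0,x_1,\dots,x_{n-1}$ in decreasing order of $f$, and put $d_i=f_{x_{i-1}}-f_{x_i}$. Let $x_j$ be the last neighbor of $x$, so that $j\ge2$. The edge $xx_j$ contributes at least $(d_1+d_2)^2+d_3^2+\dots+d_j^2$. Another edge at $x$ contributes at least $d_1^2$, and every later gap is crossed by an edge not at $x$. So $\alpha(H,x)$ is at least the corresponding value for the path $x_1x_0x_2x_3\dots x_{n-1}$, which is
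\[
\frac{\eps}{1+\eps}+(r-1)\frac{1-q^{2n-2}}{1+q^{2n-3}}.
\]
This increases with $n$. At $n=11$ it equals $0.1521\ldots$ for $\las$ and $0.1602\ldots$ for $\la'$, while $r-1$ equals $0.1509\ldots$ and $0.1567\ldots$, respectively.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:signed} and~\ref{thm:prime}]
Let $\la\in\{\las,\la'\}$, and let $G$ be large and connected with $\la_1(G)\in(-\la,-2)$. Represent $G$ as in Theorem~\ref{thm:three}. There is at least one cap, because $\la_1(G)<-2$. By Lemma~\ref{lem:occur}, all caps have weight at most $r$. So for $\la=\las$ they are copies of $C_1$, of weight exactly $r$. For $\la=\la'$, either some cap is $C_2$ or $C_3$, of weight exactly $r$, or all caps are $C_1$. In the latter case, Proposition~\ref{prop:criterion} gives Theorem~\ref{thm:prime}(b).

Suppose then that the cap at $x$ has weight $r$. We claim that it is the only cap. Otherwise, let another cap have weight $\beta'$, and note that $\beta'>2/\la>q$. The edges of a shortest path in $H$ between the two caps form an induced path $w_0\dots w_\ell$ in $G$. Taking the Schur complement of the two caps in $A_G+\la I$ lowers the diagonal by $r$ at $w_0$ and by $\beta'$ at $w_\ell$. The vector in Lemma~\ref{lem:test}(a) then has value $q^{2\ell}(q-\beta')<0$, a contradiction.

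Thus $\alpha(H,x)<r-1$, and $H$ is balanced by Lemma~\ref{lem:alpha}(b). Resign $H$ to be oriented. As long as $x$ is a leaf, delete it and pass to its neighbor. By Lemma~\ref{lem:alpha}(a), we arrive at a member of $\HH(\la)$, so $G$ has the stated form.

Conversely, the listed signed graphs have smallest eigenvalue greater than $-\la$, by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:alpha}(a). View one cap as in the proof of Theorem~\ref{thm:three}, and extend a spanning tree of its set $S$ by a spanning tree of $H$. This gives a tree in $G$ on $n$ vertices, with $n$ large, for which the isolated root has potential $\one_S$. If $\la_1(G)\ge-2$, then $\phi_n(3)\le2+\eps$ for every $\eps>0$. Letting $\eps\to0$ gives $3(n-3)/n\le2$, which is false for $n\ge10$.

Finally, let $G$ be unsigned. The cap $C_3$ cannot occur, as it contains a negative triangle. By Lemma~\ref{lem:unsigned}, the multigraph can be taken to be a graph with petals. Such a multigraph is balanced only if it has no petals and is bipartite.
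\end{proof}

\begin{remark}
Unlike in Theorem~\ref{thm:signed}, there is no restriction on the core of $H$ or on the number of caps in Theorem~\ref{thm:prime}(b). For $\la>\las$, the cap $C_1$ has weight less than $r$. Absorbing one edge of a pendant path into a cap changes its weight from $\beta$ to $1/(\la-\beta)$, and these iterates converge to $q<1$. Proposition~\ref{prop:criterion} imposes no condition when all weights are less than $1$. So any connected signed multigraph may be given any number of sufficiently long pendant paths that end in $C_1$.
\end{remark}

\section{Concluding remarks}\label{sec:remarks}

All constants in our proofs are effective. For a given $\la<\lad$, listing the caps is therefore a finite task, and so is listing the small exceptions to Theorems~\ref{thm:signed} and~\ref{thm:prime}. Our bounds are too large to make these tasks practical.

\begin{problem}
Determine the exceptions to Theorems~\ref{thm:signed} and~\ref{thm:prime}, and describe explicitly the caps needed for $2.022<\la<\lad$.
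\end{problem}

The obstruction at $\lad$ is a bounded piece that meets the rest of the graph at two vertices of $H$ rather than one. The tree with three long legs, whose smallest eigenvalue tends to $-3/\sqrt2$, suggests the next threshold.

\begin{problem}
Does Theorem~\ref{thm:main} extend to every $\la<3/\sqrt2$ if the vectors of each cap may use two vertices of $H$?
\end{problem}

\end{document}
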